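\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\bbR{\mathbb R}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cR{\mathcal R}
\newcommand\gl{\lambda}
\newcommand\hA{\widehat A}
\newcommand\ha{\hat a}
\newcommand\hxi{\hat\xi}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\Polya{P\'olya}

\title{Structure and asymptotics of tenable P\'olya urns}
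\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \Polya{} urn with subtractions is tenable if it never has to remove a ball
that is not there. The classical theory, based on branching processes, ensures
this by allowing only the drawn ball to be removed. We show that nothing is lost
by this restriction: every tenable urn with $q$ colours and arbitrary random real
replacements is a nonnegative linear image of a classical urn with at most $q$
colours. No balance, irreducibility or moment condition is needed.
We deduce a polynomial time test for tenability, a sharp form of a conjecture of
Janson on the eigenvalues, and the strong law and the small/large trichotomy for
all supercritical irreducible tenable urns with second moments, balanced or not.
When two balls are drawn at a time, tenability is instead Ackermann-complete.
\end{abstract}

\maketitle

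\section{Introduction}\label{S:intro}

In a generalized \Polya{} urn, balls of $q$ colours are drawn one at a time, and
each draw changes the contents by a vector, possibly random, whose law depends
on the colour drawn. The vector may have negative entries, so the rules may ask
for the removal of a ball that is not in the urn. An urn in which this never
happens is called \emph{tenable}. Precise definitions are given in
Section~\ref{Spolya}; see Mahmoud \cite{Mahmoud} for background.

The usual way to guarantee tenability is to allow only the drawn ball to be
removed. We call such urns \emph{classical}. Their balls evolve independently in
continuous time, which is the embedding of Athreya and Karlin \cite{AK}, and
their intensity matrices are subject to the Perron--Frobenius theorem. The
general limit theory \cite{AK,J04} rests on these two facts. It shows, under
irreducibility conditions, that the composition is asymptotically normal when the
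two leading eigenvalues satisfy $\Re\gl_2\le\frac12\gl_1$ (a \emph{small} urn),
and has larger fluctuations otherwise (a \emph{large} urn).

Urns in which a draw removes balls of other colours also occur naturally, for
example in the study of search trees \cite{Mahmoud98}, \cite[Remark 7.1]{J20}.
For them both facts appear to fail. Particular cases have been handled by gluing
balls into larger units, see \cite[Remark 4.2]{J04}. Martingale methods
\cite{Smythe,J20,J25,Desmarais} allow general subtractions, but in these papers
the urn is balanced, at least in expectation, and tenability and a spectral gap
(where needed) are hypotheses. Even basic spectral questions have been open.
Janson \cite[Remark A.4]{J20} conjectured that a tenable urn with balance $b$
has no eigenvalue $b+\ii t$ with $t\ne0$. Such an eigenvalue could make the
proportions rotate for ever.

Tenability itself was considered for two colours by Bagchi and Pal \cite{BP};
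see also \cite[Chapter 3]{Mahmoud}. Davidson and Ward \cite{DW} characterized
tenable urns with a deterministic replacement matrix, through a decomposition
into submatrices and conditions on determinants. For such urns, the criterion
below is another form of a known characterization. As far as we know, neither
general random replacements nor the probabilistic structure of tenable urns has
been treated before.

Our main result, Theorem~\ref{Tmain}, is that \emph{every tenable urn is a
classical urn in other coordinates}. The balls can always be grouped into
molecules, of at most $q$ kinds, so that a draw removes at most the molecule
containing the drawn ball. In particular, every tenable integer-valued urn embeds
in a linear image of a multitype Markov branching process. We deduce the
following.
\begin{itemize}
\item Tenability is a linear programming problem (Theorem~\ref{Talg}).
\item Janson's conjecture holds. In fact the spectrum of any tenable urn lies in
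a sector, whose angle we determine (Theorem~\ref{Tspec}). Hence the proportions
converge in every tenable balanced urn with second moments
(Theorem~\ref{Tbal}).
\item The strong law and the small/large trichotomy extend to irreducible
tenable urns with arbitrary subtractions, without any balance condition
(Theorem~\ref{Tlim}).
\end{itemize}
Both tenability and the drawing of single balls are essential. Rotation does
occur in urns that run for ever with probability arbitrarily close to $1$
(Example~\ref{Erot}), and for drawings of two balls no primitive recursive
criterion exists (Theorem~\ref{Ttwo}).

The proof of the main theorem is elementary. A draw that decreases a nonnegative
linear form can be repeated until its colour is exhausted, and this forces the
form to contain a multiple of that colour. We subtract such multiples until the
remainder can no longer decrease. The device of repeating a jump until its rate
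vanishes, which shows that the rate is an integer-valued counter, was used by
Kr\"uhner and Larsson \cite{KL} for affine processes with compact state space.
Once the structure is known, the limit theorems follow by martingale arguments
of a familiar kind, cf.\ \cite{BH,Zhang,J20}.

Section~\ref{Spolya} fixes the model, and Section~\ref{Sresults} states the
results. They are proved in Sections~\ref{Spf1}--\ref{Spf2} and
Appendix~\ref{Atwo}. Sections~\ref{Sex} and~\ref{Sfurther} contain examples and
comments, including an extension to countably many colours.

\begin{remark}
We do not solve the problem, posed in \cite{J20,J25}, of moment convergence for
unbalanced urns. Theorem~\ref{Tmain} shows that it is enough to solve it for
classical urns.
\end{remark}

\section{\Polya{} urns}\label{Spolya}

\subsection{Definition and assumptions}
An urn with colours $1,\dots,q$ is specified by a nonrandom initial vector
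$X_0\in[0,\infty)^q$, a vector $a\in[0,\infty)^q$ of \emph{activities}, and
random \emph{replacement vectors} $\xi_i=(\xi_{i1},\dots,\xi_{iq})\in\bbR^q$.
Colour $i$ is \emph{active} if $a_i>0$; for inactive colours we set $\xi_i=0$.
Write $w_n:=a\cdot X_n$ and assume $w_0>0$.

If $X_n\ge0$ (coordinatewise) and $w_n>0$, then colour $i$ is drawn with
probability $a_iX_{ni}/w_n$, and $X_{n+1}$ is $X_n$ plus an independent copy of
$\xi_i$. Otherwise the process stops, and $X_{n+1}=X_n$. The urn is
\emph{tenable} if a.s.\ $X_n\ge0$ for all $n$. For a tenable urn, the
\emph{extinction time} is $\tau:=\inf\{n:w_n=0\}$. The definition of tenability
in \cite{J20} requires also that $\tau=\infty$ a.s.; we allow extinction, and
determine in Lemma~\ref{Lext} when it occurs.

Except in Theorem~\ref{Talg}, we assume that \emph{every colour appears}: for
each $j$ there is $n$ with $\P(X_{nj}>0)>0$. In a tenable urn any other colour
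is identically zero and may be deleted.

A \emph{move} is a pair $(i,\eta)$, where $i$ is active and $\eta$ lies in the
support of the law of $\xi_i$. A colour $i$ is \emph{mortal} if
$\P(\xi_{ii}<0)>0$. The urn is \emph{classical} if, a.s.,
\begin{itemize}
\item $\xi_{ij}\ge0$ whenever $i\ne j$;
\item for every mortal $j$, $\xi_{jj}\ge-1$, and $X_{0j}$ and all $\xi_{ij}$ are
integers.
\end{itemize}
A classical urn is clearly tenable. For integer-valued urns, being classical is
condition (A1) of \cite{J04}.

The urn is \emph{balanced} if $a\cdot\xi_i=b$ a.s.\ for all active $i$, with a
constant $b>0$. It is \emph{irreducible} if the directed graph on the active
colours, with an edge from $i$ to $j$ when $\P(\xi_{ij}\ne0)>0$, is strongly
connected.

\subsection{Notation}
Vectors are columns, $e_i$ is the $i$-th unit vector, and ${}'$ and ${}^*$ denote
transpose and conjugate transpose. When the $\xi_i$ are integrable, the
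\emph{intensity matrix} $A$ is the matrix whose $j$-th column is $a_j\E\xi_j$.
When discussing $A$ we assume $q\ge2$, and list its eigenvalues with multiplicity
so that $\Re\gl_1\ge\Re\gl_2\ge\cdots$. For a square matrix $G$ and $t>0$, let
$t^G:=e^{(\log t)G}$. We write $\cF_n$ for the $\sigma$-field of the first $n$
steps, and $C$ for unspecified constants.

\section{Main results}\label{Sresults}

Let $\cG$ be the set consisting of $X_0$ and the vectors $\eta$ of all moves.
Consider the following two conditions.

\begin{itemize}
\item[(T1)] There are a partition of the mortal colours into classes
$K_1,\dots,K_r$ ($r\ge0$), numbers $d_i>0$ for the mortal colours, and linear
forms $y_1,\dots,y_r$ such that
\begin{equation}\label{T1a}
x_i/d_i=y_s(x)\in\mathbb Z\qquad(i\in K_s,\ x\in\cG),
\end{equation}
and such that every move $(i,\eta)$ satisfies
\begin{equation}\label{T1b}
y_s(\eta)\ge-1\ \text{ if }i\in K_s,\qquad
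y_s(\eta)\ge0\ \text{ if }i\notin K_s.
\end{equation}
\item[(T2)] For every colour $j$ that is not mortal, there are
$c_{j1},\dots,c_{jr}\ge0$ such that
\begin{equation}\label{T2}
z_j(x):=x_j-\sum_{s=1}^r c_{js}y_s(x)\ge0\qquad(x\in\cG).
\end{equation}
\end{itemize}
We may and shall take $y_s(x)=x_i/d_i$ for one fixed $i\in K_s$. There is no
freedom in the data of (T1): $-d_i$ must be the only negative value of
$\xi_{ii}$, and mortal colours $i,j$ lie in the same class exactly when
$\P(\xi_{ij}<0)>0$.

\begin{theorem}\label{Tmain}
The following are equivalent.
\begin{enumerate}
\item[(i)] The urn is tenable.
\item[(ii)] \textup{(T1)} and \textup{(T2)} hold.
\item[(iii)] There are a classical urn $(Z_n)$ with $p\le q$ colours and a
nonnegative $q\times p$ matrix $M$ of rank $p$ such that the processes $(X_n)$
and $(MZ_n)$ have the same law.
\end{enumerate}
The activity vector of $(Z_n)$ may be taken to be $M'a$. If $X_0$ and the $\xi_i$
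are integer-valued, then $M$ and $(Z_n)$ may be taken integer-valued.
\end{theorem}

The colours of $(Z_n)$ will be called \emph{types}. There is one type for each
class $K_s$, namely a molecule with $d_i$ balls of each colour $i\in K_s$ and
$c_{js}$ balls of each non-mortal colour $j$. There is also one type for each
non-mortal colour $j$, namely the reserve $z_j$ of balls not bound in molecules.
The reserves never decrease.

\begin{theorem}\label{Talg}
Suppose that each $\xi_i$ takes finitely many values, given in a list, and that
all data are rational. Then one can decide in polynomial time whether the urn is
tenable, and in that case whether $\tau=\infty$ a.s.
\end{theorem}

\begin{theorem}\label{Tspec}
Let the urn be tenable, with integrable replacements. Then $\gl_1$ is real, and
every eigenvalue $\gl$ of $A$ satisfies
\begin{equation}\label{sector}
|\Im\gl|\le(\gl_1-\Re\gl)\cot(\pi/q).
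\end{equation}
The constant is best possible. If the urn is balanced, then $\gl_1=b$, this
eigenvalue is semisimple, and every eigenvalue $\gl\ne b$ has $\Re\gl<b$.
\end{theorem}

The last assertion is the conjecture in \cite[Remark A.4]{J20}. That $b$ is
semisimple and has maximal real part was shown in \cite[Lemma A.2]{J20}.
We can now remove the spectral hypothesis from the almost sure convergence in
\cite[Theorem 3.5]{J20}; for classical urns, cf.\ Gouet \cite{Gouet}.

\begin{theorem}\label{Tbal}
If the urn is tenable and balanced and all $\E|\xi_i|^2<\infty$, then $X_n/n$
converges a.s.\ to a possibly random vector in $\ker(A-bI)$.
\end{theorem}

The next theorem needs no balance. For classical urns, see
\cite[Theorems 3.21--3.24]{J04}.

\begin{theorem}\label{Tlim}
Let the urn be tenable and irreducible, with all $\E|\xi_i|^2<\infty$ and
$\gl_1>0$. Then $\theta:=\Re\gl_2/\gl_1<1$ and $\P(\tau=\infty)>0$. There is a
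unique $v$ with $Av=\gl_1v$ and $a\cdot v=1$, and $v_i>0$ for all active $i$.
Define
\begin{equation}\label{GGamma}
\mu:=\gl_1v,\qquad G:=\gl_1^{-1}A-va',\qquad
\Gamma:=\sum_i a_iv_i\E(\xi_i\xi_i')-\mu\mu'.
\end{equation}
Conditioned on $\tau=\infty$, the following hold.
\begin{enumerate}
\item[(i)] $X_n/n\to\mu$ a.s.
\item[(ii)] If $\theta<\frac12$, then $n^{-1/2}(X_n-n\mu)\dto N(0,\Sigma)$, where
\[
\Sigma:=\int_0^\infty e^{sG}\Gamma e^{sG'}e^{-s}\dd s .
\]
Moreover, $x'\Sigma x=0$ if and only if $x\cdot\xi_i$ is a.s.\ equal to the same
constant for all active $i$.
\item[(iii)] If $\theta=\frac12$, then
$(n\log^{2\nu+1}n)^{-1/2}(X_n-n\mu)\dto N(0,\Sigma)$, where
\[
\Sigma:=\frac1{(2\nu+1)(\nu!)^2}\sum_{\Re\beta=1/2}Q_\beta\Gamma Q_\beta^*,
\qquad Q_\beta:=(G-\beta I)^\nu P_\beta .
\]
Here $\beta$ runs over the eigenvalues of $G$ with real part $\frac12$, $P_\beta$
are their spectral projections, and $\nu+1$ is the size of their largest Jordan
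block.
\item[(iv)] If $\theta>\frac12$, then there are $\varepsilon>0$ and a random
vector $W$, in the spectral subspace of $G$ for the eigenvalues with real part
$\theta$, such that a.s.
\[
X_n=n\mu+n^GW+O(n^{\theta-\varepsilon}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Asymptotic normality is a hypothesis in the theorem on moment convergence for
tenable balanced small urns in \cite[Theorem 3.2]{J25}. Theorem~\ref{Tlim}
verifies this hypothesis for all irreducible ones, since $n\mu$ may be replaced
by $\E X_n$ by \cite[Theorem 3.1]{J20}.
\end{remark}

Finally, consider urns with $X_0\in\mathbb N^q$ in which two balls are drawn at
each step, uniformly without replacement, and are then put back. A given vector
in $\mathbb Z^q$, depending on the pair of colours, is added. Tenability is
defined as before; special classes are characterized in \cite{KM}.

\begin{theorem}\label{Ttwo}
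Tenability of urns with two-ball drawings is decidable and Ackermann-complete,
even for balanced urns. In particular, it cannot be decided in primitive
recursive time.
\end{theorem}

\section{Proofs, first steps}\label{Spf1}

Let $\cR$ be the smallest subset of $\bbR^q$ that contains $X_0$ and has the
following property: if $x\in\cR$, $x\ge0$, and $(i,\eta)$ is a move with $x_i>0$,
then $x+\eta\in\cR$. In Lemmas~\ref{LR}--\ref{LT2} the urn is assumed tenable.

\begin{lemma}\label{LR}
We have $\cR\subseteq[0,\infty)^q$. Each coordinate is positive somewhere on
$\cR$, and the vector of each move is a difference of two elements of $\cR$.
\end{lemma}

\begin{proof}
Suppose that $x^0=X_0$ and $x^{k+1}=x^k+\eta^k$ for $k<n$, where $(i_k,\eta^k)$
are moves with $x^k_{i_k}>0$, and suppose that $x^n_j<0$. These finitely many
strict inequalities survive if each $\eta^k$ is perturbed by less than some
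$\varepsilon>0$. Let $E_m$ be the event that, for every $k<m$, draw number $k+1$
has colour $i_k$ and $|X_{k+1}-X_k-\eta^k|<\varepsilon$. On $E_m$, with $m<n$, we
have $X_{m,i_m}>0$, and $X_m\ge0$ a.s. Hence $\P(E_{m+1}\mid E_m)>0$. Thus
$\P(E_n)>0$, although $X_{nj}<0$ on $E_n$. This contradiction proves the first
claim.

Since $X_n\in\cR$ a.s.\ and every colour appears, the second claim follows. The
third follows from the second.
\end{proof}

\begin{lemma}\label{Lkey}
Let $\ell$ be a linear form with $\ell\ge0$ on $\cR$, and let $(i,\eta)$ be a
move with $\ell(\eta)<0$. Then $\eta_i<0$, and for every $x\in\cR$,
\begin{equation}\label{key}
\frac{x_i}{|\eta_i|}\in\mathbb Z
\qquad\text{and}\qquad
\ell(x)\ge|\ell(\eta)|\,\frac{x_i}{|\eta_i|}.
\end{equation}
\end{lemma}

\begin{proof}
The relations \eqref{key} are trivial when $x_i=0$. Take $x\in\cR$ with $x_i>0$;
such points exist. If $\eta_i\ge0$, then $x+m\eta\in\cR$ for all $m\ge0$, which
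is impossible because $\ell(x+m\eta)\to-\infty$. So $\eta_i<0$. The move can be
repeated $m:=\lceil x_i/|\eta_i|\rceil$ times, so $x+m\eta\in\cR$. Its $i$-th
coordinate is nonnegative, whence $m=x_i/|\eta_i|$. Finally,
$\ell(x+m\eta)\ge0$ is the inequality in \eqref{key}.
\end{proof}

\begin{lemma}\label{LT1}
Condition \textup{(T1)} holds.
\end{lemma}

\begin{proof}
Let $i$ be mortal, and let $(i,\eta)$ be a move with $\eta_i<0$. By
Lemma~\ref{Lkey} with $\ell(x)=x_i$, the $i$-th coordinate is a multiple of
$|\eta_i|$ on $\cR$, and hence on $\cG$. Any two negative values of $\eta_i$ for
moves $(i,\eta)$ therefore divide each other, so there is just one, say $-d_i$.
The form $f_i(x):=x_i/d_i$ is integer-valued on $\cR\cup\cG$. We can now restate
Lemma~\ref{Lkey} as follows: if $\ell\ge0$ on $\cR$ and a move $(i,\eta)$ has
$\ell(\eta)<0$, then
\begin{equation}\label{key2}
i\text{ is mortal},\qquad f_i(\eta)=-1,\qquad
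\ell\ge|\ell(\eta)|f_i\ \text{ on }\cR.
\end{equation}

Let $j$ be mortal and let $(i,\eta)$ be a move with $\eta_j<0$. We claim that
$f_i=f_j$ on $\cR$. By \eqref{key2} for $f_j$ and integrality, $i$ is mortal and
$\ell:=f_j-f_i\ge0$ on $\cR$. Choose a move $(j,\zeta)$ with $f_j(\zeta)=-1$. If
$\ell(\zeta)<0$, then \eqref{key2} and integrality give $\ell\ge f_j$, so
$f_i\le0$ on $\cR$, contrary to Lemma~\ref{LR}. Thus $\ell(\zeta)\ge0$, which
means that $f_i(\zeta)\le-1$. Applying \eqref{key2} to $f_i$ and $(j,\zeta)$
gives $f_i\ge f_j$ on $\cR$. This proves the claim. It follows also that
$f_j(\eta)=f_i(\eta)=-1$.

Put two mortal colours in the same class when their forms agree on $\cR$, and
thus on $\cG$. Then \eqref{T1a} holds, and the preceding paragraph is
\eqref{T1b}.
\end{proof}

\begin{lemma}\label{LT2}
Condition \textup{(T2)} holds. For an integer-valued urn, the $d_i$ are integers
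and the $c_{js}$ may be chosen to be integers.
\end{lemma}

\begin{proof}
Fix a non-mortal $j$. Choose $c_{j1},c_{j2},\dots$ in turn, taking $c_{js}\ge0$
to be the largest number for which
\[
x_j-\sum_{t\le s}c_{jt}y_t(x)\ge0\qquad\text{for all }x\in\cR.
\]
The maximum exists, because $y_s$ is positive somewhere on $\cR$. Then $z_j\ge0$
on $\cR$, and in particular at $X_0$. Suppose that a move $(i,\eta)$ has
$z_j(\eta)<0$. By \eqref{key2}, $i$ lies in some $K_s$, and
$z_j-|z_j(\eta)|y_s\ge0$ on $\cR$. Since all $y_t\ge0$ on $\cR$, we could have
increased $c_{js}$ by $|z_j(\eta)|$, a contradiction.

In the integer case, $d_i$ is an integer by its definition. Take each $c_{js}$ to
be the largest admissible integer. Then $|z_j(\eta)|$ is an integer, and the
same contradiction arises.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
We have shown that (i) implies (ii), and (iii) obviously implies (i). Assume
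(ii). The types are the $r$ classes and the non-mortal colours, so their number
$p$ is at most $q$. Let $L$ be the $p\times q$ matrix whose rows are the forms
$y_s$ and $z_j$. Let $M$ be the $q\times p$ matrix with columns
\[
\sum_{i\in K_s}d_ie_i+\sum_{j\text{ not mortal}}c_{js}e_j
\quad\text{(type $s$)},\qquad e_j\quad\text{(type $j$)}.
\]
By the definitions and \eqref{T1a},
\begin{equation}\label{LM}
LM=I,\qquad MLx=x\quad(x\in\cG).
\end{equation}
In particular $M$ has rank $p$. Let $(i,\eta)$ be a move. By \eqref{T1b} and
\eqref{T2}, $(L\eta)_l$ can be negative only if $l$ is the class of $i$, and it
then equals $-1$. Also, a mortal colour occurs in no type other than its class.
Hence
\begin{equation}\label{own}
M_{ik}>0\ \text{ and }\ (L\eta)_l<0\quad\Longrightarrow\quad l=k.
\end{equation}

Define an urn $(Z_n)$ by $Z_0:=LX_0\ge0$ and activities $\ha:=M'a$. For an active
type $k$, let $\hxi_k$ be distributed as $L\xi_i$, where $i$ is chosen with
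probability $a_iM_{ik}/\ha_k$. This urn is classical by \eqref{own} and (T1).
If $Z_n=z$ and $x:=Mz$, then $x\ge0$ and $\ha\cdot z=a\cdot x$. When this is
positive, the next step uses colour $i$ with probability
\[
\sum_{k\text{ active}}\frac{\ha_kz_k}{\ha\cdot z}\cdot\frac{a_iM_{ik}}{\ha_k}
=\frac{a_ix_i}{a\cdot x},
\]
and then $MZ_n$ changes by a copy of $ML\xi_i=\xi_i$. Since $MZ_0=X_0$, the
process $(MZ_n)$ has the law of $(X_n)$. The integrality statement follows from
Lemma~\ref{LT2}.
\end{proof}

For a tenable urn we from now on take $X_n=MZ_n$, so that $Z_n=LX_n$. Build a set
$\Omega$ of types as follows. Start with the inactive types, and keep adding any
type $k$ for which, with positive probability, $\hxi_k+e_k$ vanishes outside the
current set. The following is the usual criterion for branching processes.

\begin{lemma}\label{Lext}
For a tenable urn, $\P(\tau<\infty)>0$ if and only if $Z_0$ vanishes outside
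$\Omega$.
\end{lemma}

\begin{proof}
A type $k\notin\Omega$ can decrease only when it is drawn, and then a.s.\ some
type outside $\Omega$ is present after the replacement. So if such a type is
present at the start, then an active type is always present.

Conversely, each active type in $\Omega$ is mortal, and thus integer-valued. With
positive probability, a ball of this type is replaced only by types that entered
$\Omega$ earlier. If $Z_0$ vanishes outside $\Omega$, we can therefore eliminate
the active types in reverse order of entry, by a finite sequence of steps that
has positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Talg}]
Find the smallest set $Q$ of colours that contains the support of $X_0$, and that
contains $j$ whenever it contains an $i$ with $\P(\xi_{ij}>0)>0$. In a tenable
urn, $Q$ is exactly the set of colours that appear. So if some $i\in Q$ can
remove a colour outside $Q$, the urn is not tenable. Otherwise the colours
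outside $Q$ remain zero, and we delete them.

Now (T1) and (T2) are necessary for tenability, since a tenable urn shows all
colours of $Q$. They are sufficient, since the proof of
(ii)$\Rightarrow$(iii) did not use that the colours appear. The data in (T1) are
read off from the list and checked directly. Condition (T2) is a finite system of
rational linear inequalities, which can be solved or shown infeasible in
polynomial time \cite{Schrijver}. A solution gives $(Z_n)$, and $\Omega$ is then
found in at most $p$ rounds.
\end{proof}

\section{The intensity matrix}\label{Smatrix}

In this section the urn is tenable, with integrable replacements. The intensity
matrix $\hA$ of $(Z_n)$ has entries
\begin{equation}\label{hA}
\hA_{lk}=\sum_i a_iM_{ik}\E(L\xi_i)_l .
\end{equation}
Thus $\hA=LAM$. By \eqref{LM} we have $MLA=A$, and so $AM=M\hA$. In other words,
$A$ maps $\bbR^q$ into the range of $M$, and acts there as $\hA$. Hence $A$ has
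the eigenvalues of $\hA$ together with $q-p$ zeros, and the two matrices have the
same Jordan blocks at all nonzero eigenvalues.

By \eqref{own} and \eqref{hA}, $\hA_{lk}\ge0$ for $l\ne k$. This entry is
positive exactly when some move $(i,\eta)$ has $M_{ik}>0$ and $(L\eta)_l>0$. We
then write $k\to l$.

\begin{proof}[Proof of Theorem~\ref{Tspec}]
The matrix $A$ has the same eigenvalues as the $q\times q$ matrix
$B:=\hA\oplus0$, and $B+cI$ is nonnegative for large $c$. The spectral radius
$\rho$ of $B+cI$ is an eigenvalue, by the Perron--Frobenius theorem. Moreover,
every eigenvalue $z$ of a nonnegative $q\times q$ matrix with spectral radius
$\rho$ satisfies $|\Im z|\le(\rho-\Re z)\cot(\pi/q)$; this is the theorem of
Dmitriev and Dynkin \cite{DD}, see also \cite{KS}. Hence $\gl_1=\rho-c$, and
\eqref{sector} holds. The cyclic urn, with $a_i=1$ and $\xi_i=e_{i+1}$ (indices
modulo $q$), has equality for $\gl=e^{2\pi\ii/q}$.

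If the urn is balanced, then $\ha'\hA=b\ha'$. Therefore the matrix with entries
$\ha_l\hA_{lk}/\ha_k-b\delta_{kl}$, indexed by the active types $k,l$, is the
generator of a finite Markov chain. The eigenvalue $0$ of a generator is
semisimple and has maximal real part. The columns of $\hA$ for inactive types
vanish, and only contribute zero eigenvalues. So $\gl_1=b$ and $b$ is semisimple.
The last assertion now follows from \eqref{sector}.
\end{proof}

Irreducibility of $(X_n)$ does not imply that of $(Z_n)$, see
Example~\ref{Eimm}. Enough of it survives, however.

\begin{lemma}\label{LPF}
Suppose that the urn is irreducible and $\gl_1>0$. Then $\gl_1$ is algebraically
simple, with a right eigenvector $v\ge0$ such that $v_i>0$ for all active $i$.
Furthermore, there are a vector $u$ and $\kappa\ge1$ such that a.s., for all $n$,
\begin{equation}\label{u}
u'AX_n=\gl_1\,u\cdot X_n,\qquad
\kappa^{-1}w_n\le u\cdot X_n\le\kappa w_n .
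\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be an active type, and let $S(k)$ be the set of types that can be reached
from $k$ along arrows, including $k$ itself. Let $J$ be the set of active colours
$i$ with $M_{il}>0$ for some $l\in S(k)$. Then $J\ne\emptyset$. Take such $i$ and
$l$, and a move $(i,\eta)$ with $\eta_j\ne0$, where $j$ is active. Since
$\eta=ML\eta$, there is a type $m$ with $M_{jm}>0$ and $(L\eta)_m\ne0$. If
$(L\eta)_m>0$, then $m=l$ or $l\to m$. If $(L\eta)_m<0$, then $m=l$ by
\eqref{own}. In both cases $m\in S(k)$, so $j\in J$. By irreducibility, $J$
contains every active colour.

Call a type $l$ \emph{renewed} if $(L\eta)_l>0$ for some move. By the preceding
paragraph, $S(k)$ contains every renewed type. Divide the types into the active
renewed ones $\Delta$, the other active ones $\Delta_0$, and the inactive ones.
Every arrow leads from an active type to a renewed type, so the block of $\hA$
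indexed by $\Delta$ is irreducible. A row indexed by $\Delta_0$ has a nonpositive
diagonal entry and zeros elsewhere, and an inactive column vanishes. So $\hA$ is
block triangular, and its eigenvalues outside the $\Delta$-block are real and
nonpositive. Since $\gl_1>0$, it follows that $\Delta\ne\emptyset$ and that
$\gl_1$ is the Perron root of that block. Hence $\gl_1$ is simple, and the block
has positive left and right eigenvectors $\hat u$ and $\hat v$.

Extend these to eigenvectors of $\hA$ by
\begin{align*}
\hat u_k&:=\frac{\sum_{l\in\Delta}\hat u_l\hA_{lk}}{\gl_1-\hA_{kk}},
&\hat v_k&:=0, && k\in\Delta_0,\\
\hat u_k&:=0,
&\hat v_k&:=\gl_1^{-1}\sum_{l\in\Delta}\hA_{kl}\hat v_l, && k\text{ inactive}.
\end{align*}
For $k\in\Delta_0$, the first arrow of a path from $k$ to $\Delta$ ends in
$\Delta$, so $\hat u_k>0$. Thus $\hat u$ and $\ha$ are nonnegative and have the
same support. Since $Z_n\ge0$, \eqref{u} holds with $u:=L'\hat u$. Finally,
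$v:=M\hat v$ satisfies $Av=\gl_1v$. For $k\in\Delta$, all active types in $S(k)$
lie in $\Delta$. So every active colour $i$ occurs in a type in $\Delta$, and
$v_i>0$.
\end{proof}

\section{Completions of the proofs}\label{Spf2}

Here the urn is tenable, with square integrable replacements. We interpret
$w_n^{-1}$ as $0$ for $n\ge\tau$, and put $t_n:=\sum_{k<n}w_k^{-1}$. As in
\cite{J20},
\begin{equation}\label{rec}
X_{n+1}=(I+w_n^{-1}A)X_n+Y_{n+1},\qquad \E(Y_{n+1}\mid\cF_n)=0.
\end{equation}
Given $\cF_n$, the increment $X_{n+1}-X_n$ is zero or has a mixture of the laws
of the $\xi_i$. Thus $\E(|Y_{n+1}|^2\mid\cF_n)\le C$, and there is a nonrandom
function $\varphi$ with
\begin{equation}\label{ui}
\E\bigl(|Y_{n+1}|^2\mathbf 1_{\{|Y_{n+1}|>t\}}\mid\cF_n\bigr)\le\varphi(t)\to0
\qquad(t\to\infty).
\end{equation}

\begin{lemma}\label{Lgrow}
Let $H$ and $P$ be real matrices, let $D_0$ be nonrandom, and suppose that
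$D_{n+1}=(I+w_n^{-1}H)D_n+PY_{n+1}$. Let $\gamma>\frac12$ exceed the real parts
of all eigenvalues of $H$. Then $D_n=O(n^\gamma)$ a.s.\ on the event that
$w_n\asymp n$ and $t_n=\log n+O(1)$.
\end{lemma}

\begin{proof}
The inner product
$\langle x,y\rangle:=\int_0^\infty e^{-2\gamma s}(e^{sH}x)\cdot(e^{sH}y)\dd s$
satisfies $\langle x,Hx\rangle\le\gamma\langle x,x\rangle$. Hence
$V_n:=e^{-2\gamma t_n}\langle D_n,D_n\rangle$ satisfies
\[
\E(V_{n+1}\mid\cF_n)\le(1+Cw_n^{-2})V_n+Ce^{-2\gamma t_n}.
\]
By the Robbins--Siegmund theorem \cite{RS}, $V_n$ converges to a finite limit
a.s.\ on the event that $\sum w_n^{-2}$ and $\sum e^{-2\gamma t_n}$ are finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tbal}]
Dividing the activities by $b$, we may assume $b=1$, so that $w_n=w_0+n$. Let $P$
be the spectral projection of $A$ at $1$. By Theorem~\ref{Tspec}, $AP=P$, and all
eigenvalues of $A(I-P)$ have real part less than $1$. Lemma~\ref{Lgrow} applied
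to $(I-P)X_n$ gives $(I-P)X_n=o(n)$ a.s. By \eqref{rec}, $PX_n/w_n$ is a
martingale with increments $PY_n/w_n$. It is bounded in $L^2$, and so converges
a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlim}]
The claims about $\theta$ and $v$ follow from Lemma~\ref{LPF} and
\eqref{sector}. Dividing the activities by $\gl_1$ changes neither the process
nor $\mu,G,\Gamma$. So we assume $\gl_1=1$, and then $\mu=v$. We have $Gv=0$, and
$G$ acts as $A$ modulo $v$. Thus the eigenvalues of $G$ are
$0,\gl_2,\dots,\gl_q$.

\emph{Step 1: the total activity.}
Let $U_n:=u\cdot X_n$. For $n<\tau$, \eqref{u} and \eqref{rec} give
\begin{equation}\label{U}
U_{n+1}-U_n=U_n/w_n+u\cdot Y_{n+1},\qquad \kappa^{-1}\le U_n/w_n\le\kappa .
\end{equation}
In particular, each step has a positive conditional probability of increasing
$U_n$ by at least $\kappa^{-1}$. So for any $K>0$ there is $m$ with
$\P(U_m\ge K)>0$. On this event, extinction requires that
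$\sum_{k=m+1}^{m+n}u\cdot Y_k\le-K-n/\kappa$ for some $n$. By the
H\'ajek--R\'enyi inequality for martingales, this has conditional probability at
most $C\sum_{n\ge1}(K+n/\kappa)^{-2}$, which is less than $1$ for large $K$.
Hence $E:=\{\tau=\infty\}$ has positive probability.

Since $\sum_{k\le n}Y_k=o(n)$ a.s., \eqref{U} and \eqref{u} give
$U_n\asymp n$ and $w_n\asymp n$ a.s.\ on $E$. For $n<\tau$, write
\[
U_{n+1}/U_n=1+w_n^{-1}+\delta_{n+1},\qquad \delta_{n+1}:=u\cdot Y_{n+1}/U_n .
\]
The $\delta_n$ have conditional mean zero, and their conditional variances are
summable on $E$. So $\sum\delta_n$ and $\sum\delta_n^2$ converge a.s.\ on $E$.
Taking logarithms, we see that $\log U_n-t_n$ converges there. Consequently
$t_n=\log n+O(1)$ a.s.\ on $E$.

\emph{Step 2: linearization.}
Let $D_n:=X_n-\min(n,\tau)v$. For $n<\tau$ we have
$AX_n/w_n-v=GX_n/w_n=GD_n/w_n$. Therefore, for all $n$,
\begin{equation}\label{D}
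D_{n+1}=(I+w_n^{-1}G)D_n+Y_{n+1}.
\end{equation}
Fix $\gamma$ with $\max(\frac12,\theta)<\gamma<1$. By Lemma~\ref{Lgrow},
$D_n=O(n^\gamma)$ a.s.\ on $E$, which proves (i).

On $E$ we have $w_n=n+a\cdot D_n$, so $w_n^{-1}=n^{-1}+O(n^{\gamma-2})$. Hence
\eqref{D} becomes $D_{n+1}=(1+1/n)^GD_n+Y_{n+1}+\rho_{n+1}$, and by iteration,
a.s.\ on $E$,
\begin{equation}\label{sum}
D_n=n^GD_1+\sum_{k=2}^n(n/k)^G(Y_k+\rho_k),\qquad \rho_k=O(k^{2\gamma-2}).
\end{equation}
Furthermore, by (i), a.s.\ on $E$,
\begin{equation}\label{cov}
\begin{split}
\Gamma_{n+1}&:=\E(Y_{n+1}Y_{n+1}'\mid\cF_n)\\
&\phantom{:}=\sum_i\frac{a_iX_{ni}}{w_n}\E(\xi_i\xi_i')
-\frac{AX_n(AX_n)'}{w_n^2}\to\Gamma .
\end{split}
\end{equation}

\emph{Step 3: small urns.}
Suppose $\theta\le\frac12$, and take $\gamma<\frac34$. In case (ii) let
$b_n^2:=n$; then $\|(n/k)^G\|\le C(n/k)^\alpha$ for some $\alpha<\frac12$. In
case (iii) let $b_n^2:=n\log^{2\nu+1}n$; then
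$\|(n/k)^G\|\le C(n/k)^{1/2}\log^\nu n$ for $n\ge2$. In both cases
\begin{equation}\label{weights}
\sum_{k\le n}\|(n/k)^G\|^2=O(b_n^2),\qquad \max_{k\le n}\|(n/k)^G\|=o(b_n).
\end{equation}
Since $2\gamma-2<-\frac12$, the terms in \eqref{sum} containing $D_1$ and
$\rho_k$ add up to $o(b_n)$ a.s.\ on $E$. It remains to treat
$S_n:=\sum_{k=2}^n(n/k)^GY_k$.

Replace the $Y_k$ with $k>\tau$ by independent $N(0,\Gamma)$ vectors. This does
not change $S_n$ on $E$, and it makes $\Gamma_k\to\Gamma$ hold a.s. The
conditional Lindeberg condition for $S_n/b_n$ follows from \eqref{ui} and
\eqref{weights}. By \eqref{weights}, in the sum of the conditional covariances we
may replace $\Gamma_k$ by $\Gamma$. We may also replace the sum by an integral,
because $(n/x)^G=(n/k)^G(I+O(1/k))$ for $k-1\le x\le k$. Thus a.s.
\begin{equation}\label{int}
\frac1{b_n^2}\sum_{k=2}^n(n/k)^G\Gamma_k(n/k)^{G'}
=\frac n{b_n^2}\int_0^{\log n}e^{sG}\Gamma e^{sG'}e^{-s}\dd s+o(1).
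\end{equation}
In case (ii) this tends to $\Sigma$. In case (iii), as $s\to\infty$,
\[
e^{-s/2}e^{sG}=\frac{s^\nu}{\nu!}\sum_{\Re\beta=1/2}e^{\ii s\Im\beta}Q_\beta
+o(s^\nu).
\]
Insert this and its conjugate transpose into \eqref{int}. Terms with two
different eigenvalues oscillate, and their integrals are $O(\log^{2\nu}n)$. The
diagonal terms give the limit $\Sigma$.

The martingale central limit theorem \cite[Corollary 3.1]{HH} now gives
$S_n/b_n\dto N(0,\Sigma)$. Any fixed number of terms of $S_n$ is negligible, so
the same holds conditioned on $\{\tau>m\}$, for each $m$. These events decrease
to $E$, and hence it holds conditioned on $E$.

For the last claim in (ii), note that $\Gamma$ is the covariance matrix of the
mixture of the laws of the $\xi_i$ with weights $a_iv_i$. These weights are
positive for all active $i$, and the mixture has mean $\mu$. If $x'\Sigma x=0$,
then the continuous nonnegative integrand vanishes at $s=0$. So $x'\Gamma x=0$,
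and $x\cdot\xi_i=x\cdot\mu$ a.s.\ for all active $i$. Conversely, if the
$x\cdot\xi_i$ equal a common constant, this constant is $x\cdot\mu$. Then
$x\cdot(X_n-n\mu)$ is constant on $E$, and $x'\Sigma x=0$.

\emph{Step 4: large urns.}
Suppose $\theta>\frac12$, and take $\gamma<(1+\theta)/2$. Let $P$ be the real
spectral projection of $G$ for the eigenvalues with real part $\theta$. By
\eqref{D} and Lemma~\ref{Lgrow} with $H=G(I-P)$, we have
$(I-P)D_n=O(n^{\theta-\varepsilon})$ a.s.\ on $E$, for small $\varepsilon>0$.

Next, $\|k^{-G}P\|=O(k^{-\theta}\log^qk)$. For small $\varepsilon$, the series
$\sum_k k^{2\varepsilon}k^{-G}PY_k$ is an $L^2$-bounded martingale. The series
$\sum_k k^{2\varepsilon}k^{-G}P\rho_k$ converges absolutely a.s.\ on $E$, because
$2\gamma-2-\theta<-1$. By partial summation, a.s.\ on $E$ the series
\[
W:=PD_1+\sum_{k\ge2}k^{-G}P(Y_k+\rho_k)
\]
converges, and its tail beyond $n$ is $O(n^{-2\varepsilon})$. Now \eqref{sum}
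gives $PD_n=n^GW+O(n^{\theta-\varepsilon})$, which proves (iv).
\end{proof}

\section{Examples}\label{Sex}

All activities in this section equal $1$.

\begin{example}
The urn with $\xi_1=(-2,1,2)$, $\xi_2=\xi_3=(4,-1,-2)$ and $X_0=(2,0,0)$ arises
for fringe-balanced trees \cite{Mahmoud98}. The classes are $\{1\}$ and
$\{2,3\}$, and the molecules are $(2,0,0)$ and $(0,1,2)$. The classical urn has
activities $2,3$ and replacements $(-1,1)$, $(2,-1)$. Here Theorem~\ref{Tmain}
recovers the familiar gluing of balls.
\end{example}

\begin{example}
Let $\xi_1=(-1,2,0)$ and $\xi_2=(0,-1,-1)$, let $\xi_3\ge0$ be any random vector,
and suppose that all colours appear. Colours $1$ and $2$ are mortal, and (T1)
says that their amounts are integers. In (T2), the vector $\xi_2$ forces
$c_{32}\ge1$, and $\xi_1$ forces $c_{31}\ge2c_{32}$. Given integrality, the urn
is therefore tenable if and only if
\[
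X_{03}\ge2X_{01}+X_{02}\qquad\text{and}\qquad
\xi_{33}\ge2\xi_{31}+\xi_{32}\ \text{ a.s.}
\]
The molecule of colour $1$ contains at least two balls of colour $3$, although
drawing colour $1$ does not affect colour $3$. So the molecules need not be
visible in any single replacement vector.
\end{example}

\begin{example}\label{Eimm}
Let $\xi_1=(-1,-1)$, $\xi_2=(2,2+m)$ and $X_0=(0,1)$, with $m\ge0$. This urn is
unbalanced and irreducible. It is tenable, with molecule $(1,1)$ and reserve
$x_2-x_1\ge1$, and it never dies out. For $m=1$ the eigenvalues are
$1\pm\sqrt2$. By Theorem~\ref{Tlim}, $X_n$ is asymptotically normal and
$X_n/n\to\frac17(2+3\sqrt2,\,5+4\sqrt2)$ a.s.

For $m=0$ the reserve is constant. The classical urn is then reducible, and
corresponds to a branching process with immigration. This is why we proved
Theorem~\ref{Tlim} directly instead of transferring it from \cite{J04}. In this
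case it gives $n^{-1/2}(X_{n1}-n/2)\dto N(0,9/4)$.
\end{example}

\begin{example}\label{Erot}
Let $\xi_1=(1,1,-1)$, $\xi_2=(-1,1,1)$, $\xi_3=(1,-1,1)$ and $X_0=N(11,10,9)$.
The urn is balanced with $b=1$. It has subtractions but no mortal colour, so it
is not tenable. The eigenvalues are $1$, $\gl:=1+\ii\sqrt3$ and $\bar\gl$. We
show that, with probability at least $1-120/N$, it runs for ever and $X_n/n$
does not converge.

Let $\omega:=e^{2\pi\ii/3}$ and $\zeta(x):=x_1+\omega x_2+\omega^2x_3$, so that
$\zeta(\xi_j)=\gl\omega^{j-1}$. Put $w_n=30N+n$ and
$\Pi_n:=\prod_{k<n}(1+\gl/w_k)$. Then $1\le|\Pi_n|w_0/w_n\le e^{1/20}$. The
process $\zeta(X_n)/\Pi_n$, stopped when a coordinate of $X_n$ first becomes
negative, is a martingale. Its initial modulus is $\sqrt3N$, and its variance is
at most $4w_0=120N$. So with probability at least $1-120/N$ it stays within
distance $N$ of its initial value. On that event $|\zeta(X_n)|<w_n/2$, and thus
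\[
3X_{nj}=w_n+2\Re\bigl(\omega^{1-j}\zeta(X_n)\bigr)>0 .
\]
Hence the process is never stopped, and the martingale has a nonzero limit. It
follows that $\zeta(X_n)/n\sim W n^{\ii\sqrt3}$ for a random $W\ne0$.
\end{example}

\section{Further comments}\label{Sfurther}

The equivalence of (i) and (ii) in Theorem~\ref{Tmain} uses only that a colour
can be drawn precisely when it is active and present. The criterion therefore
holds also for nonlinear or time-dependent drawing probabilities with this
property. Linearity is needed only to make $(Z_n)$ a \Polya{} urn.

The representation $X_n=MZ_n$ extends to tenable urns with countably many
colours, provided that $w_n<\infty$ a.s.; supports are then taken in the product
topology. Indeed, the proof of Lemma~\ref{LR} involves only finitely many
coordinates, and Lemmas~\ref{Lkey} and~\ref{LT1} need only linear forms on the
span of $\cR$. In Lemma~\ref{LT2} the $c_{js}$ are chosen one at a time, and
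$\sum_sc_{js}y_s(x)$ converges on $\cR$ because it is at most $x_j$. Finally,
each molecule has finite activity, since it is present in the urn with positive
probability. The resulting classical urn has countably many types.

With two-ball drawings, a move can be repeated until either of two colours is
exhausted. The number of possible repetitions is then governed by a minimum of
two linear forms, and Lemma~\ref{Lkey} has no linear counterpart.
Theorem~\ref{Ttwo} shows that this obstacle is real.

\begin{problem}
Does Theorem~\ref{Tmain} extend to measure-valued urns with signed replacement
kernels on an uncountable colour space?
\end{problem}

\appendix

\section{Drawing two balls}\label{Atwo}

A \emph{vector addition system with states} has finitely many states and
finitely many counters with values in $\mathbb N$. Each of its finitely many
transitions leads from one state to another and adds a fixed integer vector to
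the counters. It is allowed only if the counters remain nonnegative. Deciding
whether one configuration can be reached from another is Ackermann-complete; the
upper bound is due to Leroux and Schmitz \cite{LS}, and the lower bound to
Czerwi\'nski and Orlikowski \cite{CO} and Leroux \cite{Leroux}.

\begin{proof}[Proof of Theorem~\ref{Ttwo}]
For the upper bound, use one counter per colour. Simulate a draw of $\{i,j\}$,
with replacement vector $\eta$, by two consecutive transitions, which add
$-e_i-e_j$ and then $e_i+e_j+\eta$. The urn fails to be tenable exactly when, for
some $i,j,k$ and some integer $0\le m<-\eta_k$, it can reach a composition
$x\ge e_i+e_j$ with $x_k=m$. Each of these finitely many conditions is a
reachability question: test $x\ge e_i+e_j$, subtract $m$ from counter $k$, allow
the other counters to decrease freely, and ask for the zero vector.

For the lower bound, consider a system with states $s$ and $t$, and ask whether
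$t$ can be reached from $s$, with all counters zero at both ends. By adding
states, we may assume that each transition changes one counter by $\pm1$. This is
the general problem, up to an elementary blow-up in size.

Take one colour for each state and each counter, two colours $T,T^\circ$ for each
transition $T$, and three further colours \textsf{sum}, \textsf{test} and
\textsf{fill}. Start with one ball of colour $s$, one of colour \textsf{test},
and one of each colour $T$. The rules are as follows.
\begin{itemize}
\item If $T$ leads from $p$ to $p'$ and increases counter $c$, then a draw of
$\{p,T\}$ replaces $p$ by $p'$ and adds one $c$ and one \textsf{sum}.
\item If $T$ leads from $p$ to $p'$ and decreases $c$, then a draw of $\{p,T\}$
replaces $p$ by $T^\circ$. A draw of $\{T^\circ,c\}$ replaces $T^\circ$ by $p'$
and removes one $c$ and one \textsf{sum}.
\item A draw of $\{t,\textsf{test}\}$ removes $t$ and one \textsf{sum}.
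\item Other draws change none of these colours.
\end{itemize}
Each draw also adds as many balls of colour \textsf{fill} as are needed to make
the net increase equal to $2$. This number is nonnegative, and the urn is
balanced.

Until the third rule is used, exactly one ball has a state colour or a colour
$T^\circ$, and the number of \textsf{sum} balls is the sum of the counters. The
configurations that occur with positive probability, with this ball having a
state colour, are exactly the reachable configurations of the system. The first
two rules are always possible to carry out. After a successful use of the third
rule, only \textsf{fill} is added. Thus the urn fails to be tenable exactly when
$t$ can be reached with all counters zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} K. B. Athreya and S. Karlin,
Embedding of urn schemes into continuous time Markov branching processes and
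related limit theorems. \emph{Ann. Math. Statist.} \textbf{39} (1968),
1801--1817.

\bibitem{BP} A. Bagchi and A. K. Pal,
Asymptotic normality in the generalized P\'olya--Eggenberger urn model, with an
application to computer data structures.
\emph{SIAM J. Algebraic Discrete Methods} \textbf{6} (1985), 394--405.

\bibitem{BH} Z.-D. Bai and F. Hu,
Asymptotics in randomized urn models.
\emph{Ann. Appl. Probab.} \textbf{15} (2005), 914--940.

\bibitem{CO} W. Czerwi\'nski and \L. Orlikowski,
Reachability in vector addition systems is Ackermann-complete.
\emph{Proc. FOCS 2021}. arXiv:2104.13866.

\bibitem{DW} A. Davidson and M. D. Ward,
The characterization of tenable P\'olya urns.
\emph{Statist. Probab. Lett.} \textbf{135} (2018), 38--43.

\bibitem{Desmarais} C. Desmarais,
Moments of P\'olya urns balanced in expectation. arXiv:2603.17804.

\bibitem{DD} N. Dmitriev and E. Dynkin,
On characteristic roots of stochastic matrices.
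\emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{10} (1946), 167--184.

\bibitem{Gouet} R. Gouet,
Strong convergence of proportions in a multicolor P\'olya urn.
\emph{J. Appl. Probab.} \textbf{34} (1997), 426--435.

\bibitem{HH} P. Hall and C. C. Heyde,
\emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{J04} S. Janson,
Functional limit theorems for multitype branching processes and generalized
P\'olya urns. \emph{Stochastic Process. Appl.} \textbf{110} (2004), 177--245.

\bibitem{J20} S. Janson,
Mean and variance of balanced P\'olya urns. arXiv:1602.06203.
(Numbering as in the version of December 2019.)

\bibitem{J25} S. Janson,
Moments of balanced P\'olya urns. arXiv:2505.14198.

\bibitem{KS} R. B. Kellogg and A. B. Stephens,
Complex eigenvalues of a non-negative matrix with a specified graph.
\emph{Linear Algebra Appl.} \textbf{20} (1978), 179--187.

\bibitem{KM} S. R. Konzem and H. M. Mahmoud,
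Characterization and enumeration of certain classes of tenable P\'olya urns grown
by drawing multisets of balls.
\emph{Methodol. Comput. Appl. Probab.} \textbf{18} (2016), 359--375.

\bibitem{KL} P. Kr\"uhner and M. Larsson,
Affine processes with compact state space.
\emph{Electron. J. Probab.} \textbf{23} (2018). arXiv:1706.07579.

\bibitem{Leroux} J. Leroux,
The reachability problem for Petri nets is not primitive recursive.
\emph{Proc. FOCS 2021}.

\bibitem{LS} J. Leroux and S. Schmitz,
Reachability in vector addition systems is primitive-recursive in fixed
dimension. \emph{Proc. LICS 2019}.

\bibitem{Mahmoud98} H. M. Mahmoud,
On rotations in fringe-balanced binary trees.
\emph{Inform. Process. Lett.} \textbf{65} (1998), 41--46.

\bibitem{Mahmoud} H. M. Mahmoud,
\emph{P\'olya Urn Models}. CRC Press, 2009.

\bibitem{RS} H. Robbins and D. Siegmund,
A convergence theorem for non negative almost supermartingales and some
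applications. In \emph{Optimizing Methods in Statistics}, Academic Press, 1971,
233--257.

\bibitem{Schrijver} A. Schrijver,
\emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Smythe} R. T. Smythe,
Central limit theorems for urn models.
\emph{Stochastic Process. Appl.} \textbf{65} (1996), 115--137.

\bibitem{Zhang} L.-X. Zhang,
Central limit theorems of a recursive stochastic algorithm with applications to
adaptive designs. \emph{Ann. Appl. Probab.} \textbf{26} (2016), 3630--3658.

\end{thebibliography}

\end{document}
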